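\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cp}{\operatorname{Cap}}

\title{A short proof of the stable limit theorem for graph distance and effective resistance of the random walk trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Adhikari, Okada and Shiraishi that the graph distance and the effective resistance across a random walk trace have stable fluctuations in dimensions four and five. The original proof couples the self-intersections of the walk with long range percolation. We instead expand the characteristic function of a single block of the walk, using a last-exit decomposition and a deterministic network inequality. One argument covers both dimensions and both metrics.
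\end{abstract}

\section{Introduction}

Each time a random walk revisits a site, it closes a loop that a path or an electric current through its trace can bypass. The trace is therefore a natural random network, and Banavar, Harris and Koplik \cite{BHK} used it to model transport in porous media.

Let $S$ be a simple random walk on $\mathbb Z^d$, and let $G_n$ be the graph formed by the sites and edges used in its first $n$ steps. We write $D_n$ for the graph distance from $S_0$ to $S_n$ in $G_n$, and $R_n$ for the effective resistance between these points when every edge has resistance one.

The mathematical study of $D_n$ and $R_n$ goes back to Burdzy and Lawler \cite{BL}. For $X\in\{D,R\}$ there is a constant $b_X>0$, depending on $d$, such that $\E X_n\sim b_Xn$ if $d\ge5$ (Croydon \cite{Croydon}) and $\E X_n\sim b_Xn(\log n)^{-1/2}$ if $d=4$ (Shiraishi and Watanabe \cite{SW}, refining \cite{Shiraishi}). Adhikari and Okada \cite{AO} found Gaussian fluctuations of the distance for $d\ge6$. For $d=4,5$, Adhikari, Okada and Shiraishi \cite[Theorem~1.1]{AOS} discovered the following stable limits. Our purpose is to give a simpler proof of their theorem.

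\begin{thm}\label{thm:stable}
Let $X\in\{D,R\}$. If $d=5$, then
\[
 \frac{X_n-\E X_n}{n^{2/3}}\ \Longrightarrow\ -b_XW_5 .
\]
If $d=4$, then
\[
 \frac{X_n-\E X_n-\frac{b_X}2n(\log n)^{-3/2}\log\log n}{n(\log n)^{-3/2}}
 \ \Longrightarrow\ -b_XW_4 .
\]
Here, for a constant $\lambda_5>0$ not depending on $X$,
\begin{align*}
 \log\E e^{i\theta W_5}&=\lambda_5\int_0^\infty(e^{i\theta u}-1-i\theta u)\,u^{-5/2}\,du,\\
 \log\E e^{i\theta W_4}&=\frac12\int_0^\infty(e^{i\theta u}-1-i\theta u\1_{\{u<1\}})\,u^{-2}\,du+\frac{i\theta}2 .
\end{align*}
Thus the limits are non-degenerate stable laws with skewness $-1$, of index $3/2$ for $d=5$ and of index $1$ for $d=4$.
\end{thm}

\begin{rem}
The limit depends on $X$ through the factor $b_X$ alone. We check in the Appendix that $b_R<b_D$, so the limits for distance and resistance are indeed different.
\end{rem}

The proof in \cite{AOS} is given in detail for $d=4$ and sketched for $d=5$. It couples the graph of intersections between time blocks with long range percolation. It then transfers the coupling to $X_n$ by excluding overlapping loops, placing cut times near the ends of each loop and near the block boundaries, and estimating the cost of each remaining piece. We need none of these steps. In particular, the coupling theorem of \cite{AOS}, which has its own interest, is neither used nor reproved here.

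Its place is taken by a statement about one block. Let $\cp$ denote capacity, and put
\begin{gather*}
 \alpha=\frac d2-1,\qquad c_d=\Bigl(\frac d{2\pi}\Bigr)^{d/2},\qquad \psi(x)=e^{ix}-1-ix,\\
 \mu_m=\E X_m,\qquad \kappa_m=\E\cp(\{S_0,\dots,S_m\}),\qquad \rho_m=\kappa_mm^{-\alpha}.
\end{gather*}

\begin{thm}\label{thm:block}
Let $d\in\{4,5\}$ and $X\in\{D,R\}$. As $m\to\infty$, locally uniformly in $\theta\in\mathbb R$,
\[
 \E e^{i\theta(\mu_m-X_m)/\mu_m}
 =1+c_d\rho_m\int_0^1\psi(\theta u)(1-u)u^{-1-\alpha}\,du+o(\rho_m).
\]
\end{thm}

Informally, loops of duration $um$ occur with intensity $c_d\rho_m(1-u)u^{-1-\alpha}du$, and such a loop removes a fraction $u$ of the cost. Theorem~\ref{thm:stable} follows by raising the expansion to a power. We do this for blocks that are a large multiple of the scale
\[
 a_n=\begin{cases}n(\log n)^{-1},&d=4,\\ n^{2/3},&d=5,\end{cases}
\]
identified in \cite{AOS}, so that loops between different blocks affect only the centering.

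We now describe the proof of Theorem~\ref{thm:block}. We remove short pieces from one end of the block, one at a time, and record the change in the characteristic function. Three observations make this easy.
\begin{enumerate}
\item Contracting the vertices shared by two consecutive pieces of the trace bounds the saving from all their intersections at once, however these are arranged (Lemma~\ref{lem:network}). No cut time has to be found.
\item When the first piece is short, the saving is essentially determined by the last time the walk returns to it. The last-exit formula gives the law of this time in terms of capacity (Lemma~\ref{lem:hit}).
\item The same formula bounds the conditional probability of a late return, whatever the position of the walk. This gives all the independence we need (Lemma~\ref{lem:decouple}), without freezing or separation estimates.
\end{enumerate}

Several ingredients have precedents. Blocking and telescoping of characteristic functions is the method of Jakubowski \cite{Jak} and of Bartkiewicz, Jakubowski, Mikosch and Wintenberger \cite{BJMW} for stationary sums. The comparison of the saving with the duration of the longest loop underlies \cite{SW}. Capacity and last exits were used in \cite{AO} to bound the saving from below.

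Apart from textbook facts, the proof of convergence imports only estimates of the two means $\mu_m$ and $\kappa_m$. Those for $\mu_m$ are also inputs in \cite{AOS}. The asymptotics of $\kappa_m$ replace the sharp two-block intersection estimates used there. No result of \cite{AOS} or \cite{AO} is used.

Section~\ref{sec:prelim} states these inputs and proves two elementary estimates. Section~\ref{sec:loss} studies the saving obtained by joining two pieces of the trace. Section~\ref{sec:cf} proves both theorems.

\section{Notation and preliminary estimates}\label{sec:prelim}

\subsection{Basic definitions}

Fix $d\in\{4,5\}$ and $X\in\{D,R\}$, so that $\alpha\in\{1,3/2\}$. For an interval $I\subset[0,\infty)$, let $S(I)=\{S_j:j\in I\cap\mathbb Z\}$, and abbreviate $S([s,t])$ to $S[s,t]$. We write $I\leftrightarrow J$ if $S(I)\cap S(J)\ne\emptyset$. Positive constants $c,C$ may vary from one occurrence to the next.

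For a finite connected graph $G$, let $X_G(\cdot,\cdot)$ be graph distance or effective resistance, according to the choice of $X$. Both are metrics, and neither increases when edges are added or vertices are identified; see \cite[Chapter~2]{LP}. For integers $s\le t$, let $G_{s,t}$ be the trace of the walk between times $s$ and $t$, and call $X[s,t]=X_{G_{s,t}}(S_s,S_t)$ the cost of $[s,t]$. It is a function of the increments of $S$ in $[s,t]$, and
\begin{equation}\label{eq:shortcut}
 X[r,t]\le X[r,j]+X[j',t]\qquad\text{if } r\le j\le j'\le t\text{ and }S_j=S_{j'} .
\end{equation}
In particular, the cost is subadditive and $X[s,t]\le t-s$.

For a finite set $A\subset\mathbb Z^d$, let
\[
 e_A(w)=\Pp^w(S_j\notin A\text{ for all }j\ge1),\qquad \cp(A)=\sum_{w\in A}e_A(w).
\]
Capacity is translation invariant, increasing, subadditive, and at most $\#A$; see \cite[Section~2.2]{Lawler91}.

\subsection{Known estimates}

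For $d=4$, \cite[Theorem~1.1 and equation~(3)]{SW} give, for some $c>0$,
\begin{align}
 \mu_m&=b_Xm(\log m)^{-1/2}\{1+O((\log m)^{-c})\},\label{eq:mean}\\
 \frac{\mu_{2m}}{2\mu_m}&=1-\frac{\log2}{2\log m}+O((\log m)^{-1-c}).\label{eq:ratio}
\end{align}
We use \eqref{eq:ratio} and the error term in \eqref{eq:mean} only once, to evaluate the centering. For $d=5$, subadditivity gives $\mu_m/m\to b_X$, and $b_X>0$ by \cite[Section~2]{Croydon}. For the capacity,
\begin{equation}\label{eq:cap}
 \kappa_m\sim\frac{\pi^2}8\frac m{\log m}\quad(d=4),\qquad \kappa_m\sim\gamma m\quad(d=5),
\end{equation}
with $\gamma>0$. The first relation is \cite[Corollary~1.4]{ASS}, which rests on \cite[Corollary~4.2.5]{Lawler91}. The second is due to Jain and Orey \cite{JO}.

Thus $\mu_m$ and $\kappa_m$ are regularly varying of index $1$, and $\rho_m$ is regularly varying of index $1-\alpha$. Also $\rho_m\to0$ and $\rho_m\ge cm^{-1/2}$. For integers $1\le u\le m$, the explicit asymptotics give
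\begin{equation}\label{eq:potter}
 c\,\frac um\le\frac{\mu_u}{\mu_m}\le C\Bigl(\frac um\Bigr)^{8/9},\qquad
 \frac{\rho_u}{\rho_m}\le C\Bigl(\frac mu\Bigr)^{1/2}.
\end{equation}

Finally, let $p_u(z)=\Pp^0(S_u=z)$. The local central limit theorem \cite[Theorem~1.2.1]{Lawler91} gives, uniformly in $z$ as $u\to\infty$,
\begin{equation}\label{eq:lclt}
 p_u(z)+p_{u+1}(z)=2c_du^{-1-\alpha}\bigl\{e^{-d|z|^2/(2u)}+o(1)\bigr\}.
\end{equation}

\subsection{Upper tails and hitting estimates}

Subadditivity alone makes large upward deviations very unlikely. For the cost, estimates of this kind appear in \cite[Lemma~3.4 and Remark~3.5]{SW}.

\begin{lemma}\label{lem:upper}
For $\varepsilon>0$, let $\mathcal G_m(\varepsilon)$ be the event that
\[
 X[s,t]\le\Bigl(\frac{t-s}m+\varepsilon\Bigr)\mu_m\qquad\text{for all integers }0\le s\le t\le m.
\]
Then $\Pp(\mathcal G_m(\varepsilon)^c)\le C_\varepsilon m^{-3}$. The same holds with $\cp(S[s,t])$ and $\kappa_m$ in place of $X[s,t]$ and $\mu_m$. In particular,
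\begin{equation}\label{eq:cap2}
 \E[\cp(S[0,m])^2]\le C\kappa_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F[s,t]$ be either functional, $f_m=\E F[0,m]$ and $\ell=\lfloor m(\log m)^{-4}\rfloor$. Then $f_m\ge cm/\log m$ and $f_\ell/\ell\sim f_m/m$. The variables $F_j=F[(j-1)\ell,j\ell]$ are independent and lie in $[0,\ell+1]$. An interval $[s,t]$ consists of consecutive blocks $[(j-1)\ell,j\ell]$ and at most two shorter pieces. Hence, uniformly in $s$ and $t$,
\[
 F[s,t]\le\frac{t-s}mf_m+o(f_m)+\sum_j(F_j-f_\ell),
\]
where the sum is over these blocks. By Hoeffding's inequality, the sum exceeds $\varepsilon f_m/2$ with probability at most
\[
 \exp\{-c\varepsilon^2f_m^2/(m\ell)\}\le\exp\{-c\varepsilon^2(\log m)^2\}.
\]
A union bound over $s$ and $t$ completes the proof.
\end{proof}

For $x,y>0$, put $\nu(x,y)=c_d\int_x^yu^{-1-\alpha}\,du$ if $x\le y$, and $\nu(x,y)=0$ otherwise.

\begin{lemma}\label{lem:hit}
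For every finite $A\subset\mathbb Z^d$, $z\in\mathbb Z^d$ and $t\ge1$,
\begin{equation}\label{eq:quenched}
 \Pp^z(S_j\in A\text{ for some }j\ge t)\le C\cp(A)\,t^{-\alpha}.
\end{equation}
If $I$ has length at most $h\in\mathbb N$, and $J$ is an interval at distance at least $t$ from $I$, then
\begin{equation}\label{eq:annealed}
 \Pp(I\leftrightarrow J)\le C\kappa_ht^{-\alpha}.
\end{equation}
For fixed $x,y>0$, as $m/h\to\infty$ with $h\in\mathbb N$,
\begin{equation}\label{eq:sharp}
 \Pp([0,h]\leftrightarrow[xm,ym])=\kappa_hm^{-\alpha}\{\nu(x,y)+o(1)\}.
\end{equation}
\end{lemma}

\begin{proof}
The time $L$ of the last visit to $A$ satisfies
\begin{equation}\label{eq:last}
 \Pp^z(L=u)=\sum_{w\in A}p_u(w-z)e_A(w).
\end{equation}
Summing over $u\ge t$ and using \eqref{eq:lclt} gives \eqref{eq:quenched}. The Markov property then gives \eqref{eq:annealed}, after reversing time if $J$ precedes $I$.

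For \eqref{eq:sharp} we may assume $x\le y$. Condition on the first $h$ steps and take $A=S[0,h]$. With probability tending to one, $\operatorname{diam}(A)^2\le\sqrt{hm}=o(m)$. On that event, \eqref{eq:lclt} and \eqref{eq:last} show that $\{xm\le L\le ym\}$ has conditional probability $\cp(A)m^{-\alpha}\{\nu(x,y)+o(1)\}$, with a uniform error. The complementary event contributes $o(\kappa_hm^{-\alpha})$, by \eqref{eq:quenched}, \eqref{eq:cap2} and the Cauchy--Schwarz inequality. Therefore
\[
 \Pp(xm\le L\le ym)=\kappa_hm^{-\alpha}\{\nu(x,y)+o(1)\},
\]
which gives the lower bound. Now fix $y'>y$. If the walk visits $A$ during $[xm,ym]$, then either $xm\le L\le y'm$, or it visits $A$ again after time $y'm$. Applying \eqref{eq:quenched} at times $\lfloor ym\rfloor$ and $h$ bounds the probability of the second alternative by
\[
 C_{x,y,y'}\,m^{-2\alpha}\E[\cp(A)^2]=o(\kappa_hm^{-\alpha}).
\]
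Letting $y'\downarrow y$ gives the upper bound.
\end{proof}

\section{Connecting the shortcut loss to return times}\label{sec:loss}

For integers $r\le s\le t$, define the shortcut loss
\[
 \Delta=\Delta(r,s,t)=X[r,s]+X[s,t]-X[r,t]\ \in[0,t-r]
\]
and the extreme intersection times
\[
 \sigma=\min\{j\in[r,s]:S_j\in S[s,t]\},\qquad
 \tau=\max\{j\in[s,t]:S_j\in S[r,s]\}.
\]
We first bound $\Delta$ in terms of $\sigma$ and $\tau$. From this we deduce tail, variance and decoupling estimates, and then the exact tail of $\Delta$ when $[r,s]$ is short.

\subsection{A network inequality}

\begin{lemma}\label{lem:network}
For every path,
\[
 \Delta\le\max_{\sigma\le j\le s}X[j,s]+\max_{s\le j\le\tau}X[s,j].
\]
\end{lemma}

\begin{proof}
Let $G$ be a finite connected graph and $A$ a set of vertices. Write $X_G(x,A)$ for the distance or resistance from $x$ to $A$ after $A$ is contracted to a point. We claim that, for $z\in A$,
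\begin{equation}\label{eq:set}
 X_G(x,z)\le X_G(x,A)+\max_{y\in A}X_G(y,z).
\end{equation}
For distance this is the triangle inequality. For resistance, let $g_B(x,y)$ be the expected number of visits to $y$ before hitting $B$, divided by $\deg y$, for simple random walk on $G$ started at $x$. This function is symmetric, and $g_B(x,x)=R_G(x,B)$. The strong Markov property at the hitting time of $A$ gives
\[
 g_{\{z\}}(x,x)\le g_A(x,x)+\max_{y\in A}g_{\{z\}}(y,x).
\]
Since $g_{\{z\}}(y,x)=g_{\{z\}}(x,y)\le g_{\{z\}}(y,y)$, the claim follows.

Now take $A=S[r,s]\cap S[s,t]$. Contracting $A$ in $G_{r,t}$ leaves two networks joined at one vertex, so
\[
 X[r,t]\ge X_{G_{r,s}}(S_r,A)+X_{G_{s,t}}(S_t,A).
\]
Apply \eqref{eq:set} to both terms with $z=S_s$. Each $y\in A$ equals $S_j$ for some $j\in[\sigma,s]$, and then $X_{G_{r,s}}(y,S_s)\le X[j,s]$. Likewise $X_{G_{s,t}}(y,S_s)\le X[s,j']$ for some $j'\in[s,\tau]$.
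\end{proof}

\subsection{Tail and variance bounds}

A bound similar to the next one was obtained for $d\ge5$ in \cite[Lemma~2.1]{AO}, by means of cut times.

\begin{lemma}\label{lem:tail}
If $m\ge1$ and $s-r\le m$, then for all $t\ge s$ and $x>0$,
\[
 \Pp(\Delta>x\mu_m)\le C\rho_m\min\{x^{-3/4},x^{-\alpha}\}.
\]
\end{lemma}

\begin{proof}
Let $u\ge1$ be an integer. By Lemma~\ref{lem:network}, and Lemma~\ref{lem:upper} at scale $u$ on each side of $s$,
\[
 \Pp(\Delta>4\mu_u)\le\Pp\bigl([r,s-u)\leftrightarrow[s,\infty)\bigr)
 +\Pp\bigl([r,s]\leftrightarrow(s+u,\infty)\bigr)+Cu^{-3}.
\]
If $u\ge m$, the first event on the right is empty, and \eqref{eq:annealed} bounds the right side by $C\rho_m(m/u)^\alpha$. If $u\le m$, cut $[r,s]$ into pieces of length at most $u$, starting from $s$. Then \eqref{eq:annealed} and \eqref{eq:potter} give the bound
\[
 C\kappa_u\sum_{j=1}^{\lceil m/u\rceil}(ju)^{-\alpha}\le C\rho_u\log(2m/u)\le C\rho_m(m/u)^{2/3}.
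\]
By \eqref{eq:potter}, these two bounds prove the lemma at the points $x_u=4\mu_u/\mu_m$. Since $x_{u+1}\le Cx_u$ and $x_u\to\infty$, it follows for all $x\ge x_1$. For $x<x_1=4/\mu_m$ it is trivial, because $\rho_m\mu_m^{3/4}\ge c$.
\end{proof}

Suppose that $0\le r\le s\le t\le m$. Then $\Delta\le m$ always, and $\Delta\le3\mu_m$ on $\mathcal G_m(1)$. Lemmas~\ref{lem:upper} and~\ref{lem:tail} therefore give, for $p=1,2$,
\begin{equation}\label{eq:moments}
 \E[\Delta^p;\Delta>3\mu_m]\le Cm^{-1},\qquad \E[\Delta^p]\le C\rho_m\mu_m^p .
\end{equation}
The variance bound now follows from Le Gall's halving argument \cite{LeGall}, which is also used in \cite{AO,AOS}.

\begin{lemma}\label{lem:var}
For $0\le l\le m$, we have $\Var(X_l)\le C\rho_m\mu_m^2$.
\end{lemma}

\begin{proof}
Put $w_m=\rho_m\mu_m^2$ and $z_m=(\Var(X_m)/w_m)^{1/2}$. Split $[0,m]$ into two independent halves, of lengths $m'=\lfloor m/2\rfloor$ and $m''=\lceil m/2\rceil$. The triangle inequality in $L^2$ and \eqref{eq:moments} give
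\[
 z_m\le\Bigl(\frac{w_{m'}+w_{m''}}{w_m}\Bigr)^{1/2}\max\{z_{m'},z_{m''}\}+C.
\]
The fraction tends to $2^{\alpha-2}<1$, so $(z_m)$ is bounded. Finally, $w_l\le Cw_m$ for $1\le l\le m$ by \eqref{eq:potter}.
\end{proof}

\subsection{Decoupling}

The next lemma says that a long loop across $s$ does not make either side of $s$ atypical.

\begin{lemma}\label{lem:decouple}
Let $0\le r\le s\le t\le m$ depend on $m$. Let $V_m\in[0,1]$ be a function of the increments in just one of the intervals $[r,s]$ and $[s,t]$, and suppose that $\E V_m\to0$. Then, for each $x>0$,
\[
 \E[V_m;\tau-\sigma>xm]=o(\rho_m),\qquad\text{and}\qquad \E[V_m\Delta]=o(\rho_m\mu_m).
\]
\end{lemma}

\begin{proof}
By time reversal we may assume that the interval is $[r,s]$. Fix $0<\eta<x/2$. Conditioning at time $s$ and using \eqref{eq:quenched} and \eqref{eq:cap2}, we get
\[
 \E[V_m;\tau\ge s+\eta m]\le C(\eta m)^{-\alpha}\E[V_m\cp(S[r,s])]
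 \le C\eta^{-\alpha}\rho_m(\E V_m)^{1/2}=o(\rho_m).
\]
If $\tau<s+\eta m$ and $\tau-\sigma>xm$, then $[s,s+\eta m]\leftrightarrow[r,s-xm/2]$, because $S_\sigma\in S[s,\tau]$. By \eqref{eq:annealed}, this has probability at most $C\eta x^{-\alpha}\rho_m$ for large $m$. Letting $\eta\downarrow0$ proves the first assertion.

On $\mathcal G_m(x/4)$, Lemma~\ref{lem:network} gives $\Delta/\mu_m\le(\tau-\sigma)/m+x/2$. Hence $\rho_m^{-1}\E[V_m;\Delta>x\mu_m]\to0$ for every $x>0$. This function of $x$ is at most $Cx^{-3/4}$ by Lemma~\ref{lem:tail}, so its integral over $(0,3)$ tends to zero. Together with \eqref{eq:moments}, this proves the second assertion.
\end{proof}

\subsection{The loss from a short piece}

For integers $m\ge k\ge1$, put
\begin{equation}\label{eq:pieces}
 t_j=\lfloor jm/k\rfloor,\qquad \delta_j=\frac{\Delta(t_{j-1},t_j,m)}{\mu_m},\qquad
 H_{m,k}(x)=\frac1{\rho_m}\sum_{j=1}^k\Pp(\delta_j>x).
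\end{equation}
Let also
\[
 H(x)=\int_0^1\nu(x,y)\,dy=c_d\int_x^\infty(1-u)_+\,u^{-1-\alpha}\,du .
\]

\begin{lemma}\label{lem:short}
For $m\ge m_0(k)$ and all $x>0$, we have $H_{m,k}(x)\le Cx^{-\alpha}$, with $C$ independent of $k$. Moreover, for each $x>0$,
\[
 \lim_{k\to\infty}\limsup_{m\to\infty}|H_{m,k}(x)-H(x)|=0.
\]
\end{lemma}

\begin{proof}
Write $h=t_j-t_{j-1}\sim m/k$. Lemma~\ref{lem:tail} at scale $h$ and regular variation give, for $m\ge m_0(k)$,
\[
 \Pp(\delta_j>x)\le C\rho_h(x\mu_m/\mu_h)^{-\alpha}\le Ck^{-1}\rho_mx^{-\alpha}.
\]
This proves the first assertion. For $y\in(0,1)$, let $j=\lceil k(1-y)\rceil$. Then $H_{m,k}(x)$ is the integral over $y$ of $k\rho_m^{-1}\Pp(\delta_j>x)$. By the bound just proved and Fatou's lemma, it suffices to show that, for fixed $x$ and $y$,
\begin{equation}\label{eq:goal}
 \lim_{k\to\infty}\limsup_{m\to\infty}\bigl|k\rho_m^{-1}\Pp(\delta_j>x)-\nu(x,y)\bigr|=0.
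\end{equation}

After a shift of time, $\delta_j=\Delta(0,h,l)/\mu_m$ with $l=m-t_{j-1}$. Fix $0<\varepsilon<x/2$ and $k>1/\varepsilon$. For large $m$, we have $h\le\varepsilon m$ and $ym\le l\le(y+\varepsilon)m$. The event
\[
 B=\Bigl\{X[h,l]<\Bigl(\frac{l-h}m-\varepsilon\Bigr)\mu_m\Bigr\}
\]
has probability $o(1)$, by Lemma~\ref{lem:var} and the regular variation of $\mu_m$. On $\mathcal G_m(\varepsilon)$, Lemma~\ref{lem:network} gives
\[
 \delta_j\le\tau/m+2\varepsilon .
\]
On the same event, \eqref{eq:shortcut} gives $X[0,l]/\mu_m\le(h+l-\tau)/m+2\varepsilon$, since $S_\tau\in S[0,h]$. Hence, on $\mathcal G_m(\varepsilon)\setminus B$,
\[
 \delta_j\ge\frac{X[h,l]-X[0,l]}{\mu_m}\ge\tau/m-5\varepsilon .
\]
By Lemma~\ref{lem:decouple} with $V_m=\1_B$, the event $B\cap\{\tau\ge(x+6\varepsilon)m\}$ has probability $o(\rho_m)$. So does $\mathcal G_m(\varepsilon)^c$. Therefore
\begin{align*}
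 \Pp(\delta_j>x)&\le\Pp\bigl([0,h]\leftrightarrow[(x-2\varepsilon)m,(y+\varepsilon)m]\bigr)+o(\rho_m),\\
 \Pp(\delta_j>x)&\ge\Pp\bigl([0,h]\leftrightarrow[(x+6\varepsilon)m,ym]\bigr)-o(\rho_m).
\end{align*}
Apply \eqref{eq:sharp}, noting that $\kappa_hm^{-\alpha}\sim\rho_m/k$. Letting $m\to\infty$, then $k\to\infty$, and then $\varepsilon\downarrow0$ proves \eqref{eq:goal}.
\end{proof}

\section{Characteristic functions}\label{sec:cf}

In this section constants may also depend on $\theta$.

\subsection{Proof of Theorem~\ref{thm:block}}

Fix $\theta$. For $0\le s\le t\le m$, set
\[
 Y[s,t]=\frac{\mu_{t-s}-X[s,t]}{\mu_m},\qquad \varphi[s,t]=\E e^{i\theta Y[s,t]} .
\]
Since $Y[s,t]$ is centered, Lemma~\ref{lem:var} gives $\varphi[s,t]=1+O(\rho_m)$.

Fix $k$ and use the notation \eqref{eq:pieces}. With $Y'=Y[t_{j-1},t_j]$ and $Y''=Y[t_j,m]$, we have $Y[t_{j-1},m]=Y'+Y''+\delta_j-\E\delta_j$. As $Y'$ and $Y''$ are independent,
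\begin{align*}
 e^{i\theta\E\delta_j}\varphi[t_{j-1},m]
 ={}&\varphi[t_{j-1},t_j]\,\varphi[t_j,m]+\E[e^{i\theta\delta_j}-1]\\
 &+\E\bigl[(e^{i\theta(Y'+Y'')}-1)(e^{i\theta\delta_j}-1)\bigr].
\end{align*}
The last term has modulus at most
\[
 |\theta|\,\E\bigl[(|e^{i\theta Y'}-1|+|e^{i\theta Y''}-1|)\,\delta_j\bigr].
\]
This is $o(\rho_m)$ by Lemma~\ref{lem:decouple}, because $Y'$ and $Y''$ tend to zero in $L^2$. Also $\E\delta_j=O(\rho_m)$ by \eqref{eq:moments}. Discarding terms of order $\rho_m^2$, we obtain
\[
 \varphi[t_{j-1},m]-\varphi[t_j,m]=(\varphi[t_{j-1},t_j]-1)+\E\psi(\theta\delta_j)+o(\rho_m).
\]
Now sum over $1\le j\le k$. By \eqref{eq:moments}, we may replace $\delta_j$ by $\delta_j\wedge3$, so
\begin{equation}\label{eq:telescope}
 \frac{\varphi[0,m]-1}{\rho_m}
 =\sum_{j=1}^k\frac{\varphi[t_{j-1},t_j]-1}{\rho_m}+\int_0^3\theta\psi'(\theta x)H_{m,k}(x)\,dx+o(1).
\end{equation}

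Let $m\to\infty$ and then $k\to\infty$. By Lemma~\ref{lem:var} at scale $h=\lceil m/k\rceil$, the sum in \eqref{eq:telescope} has modulus at most
\[
 Ck\,\frac{\rho_h\mu_h^2}{\rho_m\mu_m^2}\sim Ck^{\alpha-2},
\]
so it vanishes in the limit. The integrand is bounded by $Cx^{1-\alpha}$, since $|\psi'(x)|\le|x|$. By Lemma~\ref{lem:short}, dominated convergence and Fubini's theorem, the integral tends to
\[
 \int_0^3\theta\psi'(\theta x)H(x)\,dx=c_d\int_0^1\psi(\theta u)(1-u)u^{-1-\alpha}\,du .
\]
This proves the expansion for fixed $\theta$. With $Y=Y[0,m]$, the $\theta$-derivative of the left side of \eqref{eq:telescope} has modulus
\[
 \rho_m^{-1}|\E[Y(e^{i\theta Y}-1)]|\le|\theta|\,\rho_m^{-1}\E Y^2 .
\]
By Lemma~\ref{lem:var}, this is bounded on compact sets uniformly in $m$. Hence the convergence is locally uniform.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}

Let $v_n=b_Xn(\log n)^{-3/2}$ if $d=4$, and $v_n=b_Xn^{2/3}$ if $d=5$. We must show that
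\[
 \Xi_n:=\frac{\mu_n-X_n}{v_n}+\frac12\1_{\{d=4\}}\log\log n\ \Longrightarrow\ W_d .
\]
Fix $T\ge1$. For large $n$, let $N$ be the power of two for which $K=n/(Na_n)$ lies in $[T,2T)$, and let $m=\lfloor n/N\rfloor$. Below, $o(1)$ refers to $n\to\infty$ with $T$ fixed, and $C$ does not depend on $T$. The asymptotics of $\mu_m$ and \eqref{eq:cap} give
\begin{equation}\label{eq:scales}
 \mu_m/v_n=K+o(1),\qquad c_dN\rho_m=\lambda_dK^{-\alpha}+o(1),
\end{equation}
where $\lambda_4=c_4\pi^2/8=1/2$ and $\lambda_5=c_5\gamma$.

We first remove the remainder $r=n-Nm<N$. Since $\Delta(0,r,n)\le n$, Lemma~\ref{lem:tail} at scale $N$ gives
\[
 \E|X_n-X[r,n]|\le r+\E\Delta(0,r,n)\le CN\log n=o(v_n).
\]
We may therefore replace $\mu_n-X_n$ by $\mu_{Nm}-X_{Nm}$. By telescoping,
\[
 \frac{\mu_{Nm}-X_{Nm}}{v_n}=U+\Gamma-\E\Gamma,
\]
where
\[
 U=\frac1{v_n}\sum_{j=1}^N\bigl(\mu_m-X[(j-1)m,jm]\bigr),\qquad
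 \Gamma=\frac1{v_n}\sum_{j=1}^N\Delta((j-1)m,jm,Nm).
\]
The summands of $U$ are independent and identically distributed. Theorem~\ref{thm:block} and \eqref{eq:scales} yield
\begin{equation}\label{eq:U}
 \E e^{i\theta U}=e^{\Psi_K(\theta)}+o(1),\qquad
 \Psi_K(\theta)=\lambda_d\int_0^K\psi(\theta u)\Bigl(1-\frac uK\Bigr)u^{-1-\alpha}\,du .
\end{equation}
Lemma~\ref{lem:tail} shows that $\Gamma$ is small in probability: for large $n$,
\begin{equation}\label{eq:Gamma}
 \E[\Gamma\wedge1]\le CN\rho_m\int_0^1(x/K)^{-3/4}\,dx\le CK^{3/4-\alpha}\le CT^{-1/4}.
\end{equation}
It remains to evaluate $\E\Gamma$ and let $T\to\infty$.

If $d=5$, the bound in Lemma~\ref{lem:tail} is integrable over $(0,\infty)$. Hence
\[
 0\le\E\Gamma\le CN\rho_m\mu_m/v_n\le CT^{-1/2}.
\]
Moreover, $\Psi_K(\theta)\to\log\E e^{i\theta W_5}$ as $K\to\infty$, by dominated convergence.

If $d=4$, multiply \eqref{eq:ratio} over the scales $m,2m,\dots,Nm/2$. There are $\log_2N=O(\log\log n)$ of them, and each has logarithm $\log n+O(\log\log n)$. Thus
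\[
 \frac{N\mu_m}{\mu_{Nm}}=1+\frac{\log N+o(1)}{2\log n}.
\]
With \eqref{eq:mean} and $N=K^{-1}\log n$, this gives
\[
 \E\Gamma=\frac{N\mu_m-\mu_{Nm}}{v_n}=\frac12\log\log n-\frac12\log K+o(1).
\]
The first term cancels the centering in $\Xi_n$. The second changes the exponent in \eqref{eq:U} to
\[
 \Psi_K(\theta)+\frac{i\theta}2\log K
 =\frac12\int_0^K(e^{i\theta u}-1-i\theta u\1_{\{u<1\}})\Bigl(1-\frac uK\Bigr)\frac{du}{u^2}
 +\frac{i\theta}2\Bigl(1-\frac1K\Bigr),
\]
which tends to $\log\E e^{i\theta W_4}$ as $K\to\infty$.

In both dimensions, \eqref{eq:U} and \eqref{eq:Gamma} now bound
\[
 \limsup_{n\to\infty}\bigl|\E e^{i\theta\Xi_n}-\E e^{i\theta W_d}\bigr|
\]
by a quantity that tends to zero as $T\to\infty$. Since $\Xi_n$ does not depend on $T$, L\'evy's continuity theorem gives $\Xi_n\Rightarrow W_d$.

Finally, $-b_XW_d$ has no Gaussian part, and its L\'evy measure is $\lambda_db_X^\alpha|u|^{-1-\alpha}\1_{\{u<0\}}\,du$. It is therefore non-degenerate and stable, with index $\alpha$ and skewness $-1$.\qed

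\appendix
\section*{Appendix}

We show that $b_R<b_D$, so that the two L\'evy measures just found are different. This was not used above.

Let $q_n$ be the probability that two independent $n$-step walks started at neighboring sites have disjoint ranges. It is known that $q_n\ge c(\log n)^{-1/2}$ for $d=4$ \cite{Lawler92}, and that $q_n\ge c$ for $d=5$ \cite[Chapter~3]{Lawler91}. So it suffices to prove that $\E[D_n-R_n]\ge cnq_{2n}$ for large $n$.

Let $Q$ be a unit square having the two starting sites among its corners. For distinct corners $z,z'$, let $\pi_n(z,z')$ be the probability that independent $n$-step walks from $z$ and $z'$ have disjoint ranges and do not return to $Q$. A walk visits $Q$ after time $n$ with probability $O(1/n)$, and its expected number of visits to $Q$ is finite. Decomposing two $2n$-step walks at their last visits to $Q$ therefore gives
\[
 q_{2n}\le C\max_{z\ne z'}\pi_n(z,z')+C/n .
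\]
For large $n$, choose $z\ne z'$ with $\pi_n(z,z')\ge cq_{2n}$. Fix a path of at most six steps that starts at $z$, goes once around $Q$, and continues within $Q$ to $z'$.

For $0\le j\le n-6$, consider the following event: the walk follows a translate of this path from time $j$, and the earlier and later parts of $S[0,n]$ are disjoint and meet the translated square only at its entrance and exit, respectively. Its probability is at least $(2d)^{-6}\pi_n(z,z')$. On this event the square lies in series between $S_0$ and $S_n$. Different $j$ give different squares, since $j$ is the time of the first visit.

Distance and resistance both add in series. Distance is at least resistance on every piece, and exceeds it by $1/4$ or $1$ on each such square. Summing over $j$ gives $\E[D_n-R_n]\ge cnq_{2n}$, as required.

\end{document}
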